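\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\x}{{\bf x}}
\newcommand{\E}{{\mathcal E}^{\rm GP}}
\newcommand{\Engp}{E^{\rm GP}}

\begin{document}

\title{\bf A Short Proof of Symmetry Breaking\\ in the Rotating Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Seiringer's theorem on the two-dimensional
Gross-Pitaevskii functional in a radial trap: at any non-zero angular
velocity below the critical one, a sufficiently strong interaction
prevents every minimizer from having a definite angular momentum. The
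proof compares a symmetric minimizer with two explicit trial states, and
needs no information on it beyond what one application of the maximum
principle provides. It covers all the traps of the original theorem, and
replaces the assumption of polynomial growth by
$\ln V(r)=o(r^2)$.
\end{abstract}

\section{Introduction}

A condensate in a rotating trap acquires angular momentum by forming
vortices, and several separate vortices cannot be arranged in a
rotationally symmetric way. Seiringer \cite[Thm.~4]{S02} proved that
Gross-Pitaevskii (GP) theory does predict a loss of symmetry at strong
coupling, for a large class of radial traps that need be neither smooth
nor monotone. Our aim is to give an elementary and self-contained proof
of this theorem.

The setting is the following. Let $(r,\varphi)$ be the polar coordinates
of $\x=(x,y)\in\R^2$, let $L=-i\partial/\partial\varphi$, and let
$H_0=-\Delta-\Omega L+V(r)$. For a coupling constant $a>0$ the {\em GP
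functional} is
\begin{equation}\label{gp}
\E[\phi]=\langle\phi|H_0\phi\rangle+a\int|\phi|^4 ,
\end{equation}
where integrals without further specification are over $\R^2$. The trap
$V\geq 0$ is a measurable radial function. It is confining up to some
angular velocity $\Omega_c\in(0,\infty]$, in the sense that
\begin{equation}\label{lower}
V(r)\geq \omega^2r^2/4-C_\omega\qquad\mbox{for every $0\leq\omega<\Omega_c$,}
\end{equation}
and it satisfies
\begin{equation}\label{upper}
V(r)\leq D_\delta\, e^{\delta r^2}\qquad\mbox{for every $\delta>0$,}
\end{equation}
with finite constants $C_\omega$ and $D_\delta$. Condition (\ref{lower})
is the one used in \cite{S02}, while (\ref{upper}) is weaker than the
polynomial bound assumed there.

We fix $0<\Omega<\omega<\Omega_c$ once and for all. Adding a constant to
$V$ affects neither the minimizers nor the validity of (\ref{upper}), so
we may assume that
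\begin{equation}\label{norm}
V(r)\geq\omega^2r^2/4 .
\end{equation}
Then $\omega|\langle\phi|L\phi\rangle|\leq
\omega\|r\phi\|_2\|\nabla\phi\|_2\leq\langle\phi|(-\Delta+V)\phi\rangle$.
Hence $H_0\geq 0$, and its form domain is
$\Q=\{\phi\in H^1(\R^2):\int V|\phi|^2<\infty\}\subset L^4(\R^2)$. By a
{\em minimizer} we mean a function at which the infimum
\begin{equation}
\Engp(a)=\inf\{\E[\phi]:\phi\in\Q,\ \|\phi\|_2=1\}
\end{equation}
is attained. The statement to be proved, Theorem \ref{main} below, is
that for large $a$ no minimizer is an eigenfunction of $L$.

We keep from \cite{S02} the plan of excluding large and small angular
momenta $n$ separately, but both parts are done differently. In
\cite{S02} large $n$ are treated by bounding the size of the vortex core
with a Green's function built from modified Bessel functions, and by
following the dependence of the resulting constants on $n$. Small $n$ are
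treated by extending the minimization problem to non-integer $n$,
differentiating its energy in $n$, and estimating the derivative by an
interpolation that again uses the bound on the core. Related later work
includes a three-dimensional version, for traps with matching upper and
lower power bounds \cite{S03}, and results for flat and homogeneous traps
in rapid rotation \cite{CRY07,CPRY12}.

None of these tools is needed here. The main observation is that for
$n\geq 2$ the profile of a vortex lies below an explicit {\em linear}
function of $r$. The mean-field potential is therefore dominated by that
of a harmonic oscillator, and a Gaussian detects the instability. For the
remaining $n$ we multiply by an explicit vortex of degree one, chosen so
that all error terms are bounded by multiples of a single integral.

Section \ref{sectvort} contains the bounds on the profile and the
exclusion of large $n$. In Section \ref{sectadd} we estimate the angular
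velocity at which it pays to add a vortex. The theorem is deduced in
Section \ref{sectsymm}, and Section \ref{sectharm} records the constants
for the harmonic trap.

\section{Symmetric vortices}\label{sectvort}

A minimizer $\phi$ is a weak solution of the GP equation $K\phi=0$, where
\begin{equation}\label{defk}
K=H_0+2a|\phi|^2-\mu,\qquad \mu=\Engp(a)+a\int|\phi|^4\leq 2\Engp(a).
\end{equation}
The last inequality holds because $H_0\geq 0$. For every normalized
$\psi\in\Q$, expanding the square gives
\begin{equation}\label{basic}
\langle\psi|K\psi\rangle+a\int\left(|\psi|^2-|\phi|^2\right)^2
=\E[\psi]-\E[\phi]\geq 0 .
\end{equation}
Both of our trial states will be inserted into this inequality.

Suppose that $f(r)e^{in\varphi}$ is a minimizer for some $n\in\Z$. Then so
is $|f(r)|e^{i|n|\varphi}$, whose energy is not larger. In this section
and the next we therefore consider a minimizer
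\begin{equation}\label{vortex}
\phi=f(r)e^{in\varphi},\qquad f\geq 0,\quad n\geq 0 .
\end{equation}
With $\lambda=\mu+n\Omega$, the GP equation reads
\begin{equation}\label{radial}
\left(-\Delta+\frac{n^2}{r^2}+V+2af^2\right)f=\lambda f .
\end{equation}
It may be tested with any radial $g\in H^1(\R^2)$ satisfying $|g|\leq f$,
since then $ge^{in\varphi}\in\Q$. The lowest eigenvalue of the oscillator
$-\Delta+\omega^2r^2/4$ at angular momentum $n$ is $(n+1)\omega$, so
(\ref{norm}) implies
\begin{equation}\label{lambda}
\lambda\geq(n+1)\omega .
\end{equation}

\begin{lem}[Two barriers]\label{barrier}
We have $2af^2\leq\lambda$. If $n\geq2$, then also
\begin{equation}\label{linear}
2af(r)^2\leq\frac{\lambda^2r^2}{4(n^2-1)} .
\end{equation}
\end{lem}

\begin{proof}
The two assertions have the form $f\leq F$, where $F=cr^k$ with $c>0$, and
$k=0$ or $k=1$, respectively. In both cases $\Delta F=k^2F/r^2$ in the
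sense of distributions on $\R^2$, and
\begin{equation}\label{super}
\frac{n^2-k^2}{r^2}+2aF^2\geq\lambda .
\end{equation}
For $k=0$ this is obvious, and for $k=1$ it is the inequality between the
arithmetic and geometric means.

Let $g=[f-F]_+$. Since $rf(r)^2\leq2\int_r^\infty|ff'|\,s\,ds$, the
function $f$ vanishes at infinity. Thus $g$ has bounded support and lies
in $H^1(\R^2)$. We test (\ref{radial}) with $g$, and use that $V\geq0$ and
that $F\leq f$ wherever $g\neq0$:
\begin{align*}
\int|\nabla g|^2=\int\nabla g\cdot\nabla(f-F)
&=\int g\left[\Big(\lambda-\frac{n^2}{r^2}-V-2af^2\Big)f
+\frac{k^2}{r^2}F\right]\\
&\leq\int gf\left[\lambda-\frac{n^2-k^2}{r^2}-2aF^2\right]\leq0 .
\end{align*}
Hence $g=0$.
\end{proof}

The first bound is the one in \cite[Lemma~1]{S02}. Comparison with
explicit barriers is also a familiar tool for Ginzburg-Landau vortices;
see, e.g., \cite{PLMWY26}.

Let $w_b=(b/\pi)^{1/2}e^{-br^2/2}$ be the normalized ground state of
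$-\Delta+b^2r^2$, which has eigenvalue $2b$, and put
\begin{equation}\label{defn}
v=\sup_{b\geq\omega}\int Vw_b^2,\qquad N=\frac{2\omega+v}{\omega-\Omega}.
\end{equation}
These numbers do not depend on $a$. They are finite, since (\ref{upper})
with $\delta=\omega/2$ gives $v\leq2D_{\omega/2}$.

\begin{prop}[Filling the core]\label{fill}
If (\ref{vortex}) is a minimizer, then $n\leq N$.
\end{prop}

\begin{proof}
As $N>2$, we may assume $n\geq2$. Let $b=\lambda/n\geq\omega$ and $w=w_b$.
Since $2(n^2-1)\geq n^2$, (\ref{linear}) shows that $4af^2\leq b^2r^2$.

The function $w$ is orthogonal to $\phi$, so $\psi=\sqrt{1-t^2}\,\phi+tw$
is normalized for $0<t<1$. We have
$\langle\psi|K\psi\rangle=t^2\langle w|Kw\rangle$ because $K\phi=0$, and
\[
|\psi|^2-f^2=2t\sqrt{1-t^2}\,fw\cos n\varphi+t^2(w^2-f^2).
\]
Dividing (\ref{basic}) by $t^2$ and letting $t\to0$, we obtain
\begin{equation}\label{second}
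0\leq\langle w|Kw\rangle+2a\int f^2w^2
=\langle w|(-\Delta+4af^2+V)w\rangle-\mu\leq2b+v-\mu .
\end{equation}
Now $\mu=nb-n\Omega$, and therefore
$(n-2)\omega\leq(n-2)b\leq n\Omega+v$, i.e., $n\leq N$.
\end{proof}

The idea of perturbing a vortex by a radial function concentrated in its
core appears in the work of Castin and Dum \cite{CD99}, who used an ansatz
for the profile, and it also underlies \cite[Thm.~1]{S02}. It is the bound
(\ref{linear}) that reduces the necessary estimates to the single line
(\ref{second}).

\section{The cost of one more vortex}\label{sectadd}

Raising $n$ by one lowers the rotational energy by $\Omega$. For a
minimizer this gain cannot exceed the cost, which we now estimate.

\begin{prop}[Bound on the angular velocity]\label{add}
If (\ref{vortex}) is a minimizer, then
\begin{equation}\label{cost}
\Omega\leq\pi(n+2)\,\frac\lambda a\,\ln\left(1+\frac{2a}\pi\right).
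\end{equation}
\end{prop}

\begin{proof}
Let $h(r)=(r^2+1/\lambda)^{-1}$ and $\chi=r\sqrt h$. Then
\begin{equation}\label{chi}
\frac{\chi^2}{r^2}=h,\qquad 1-\chi^2=\frac h\lambda,\qquad
|\nabla\chi|^2=\frac{h^3}{\lambda^2}\leq h .
\end{equation}
The function $u=\chi e^{i\varphi}=(x+iy)\sqrt h$ is smooth and bounded, with
bounded gradient, so $u\phi\in\Q$. We write
\[
I=\int f^2h,\qquad m=\|u\phi\|_2^2=1-I/\lambda>0,
\]
and take $\psi=u\phi/\sqrt m$ in (\ref{basic}).

Testing (\ref{radial}) with $\chi^2f$, and using
$|\nabla(\chi f)|^2=\nabla(\chi^2f)\cdot\nabla f+f^2|\nabla\chi|^2$, we get
for the first term
\[
m\langle\psi|K\psi\rangle
=\int f^2\left(|\nabla\chi|^2+(2n+1)\frac{\chi^2}{r^2}-\Omega\chi^2\right)
\leq(2n+2)I-\Omega m .
\]
For the second term, $af^2\leq\lambda/2$ and $\chi^4\leq\chi^2$ give
\[
ma\int f^4\left(\frac{\chi^2}m-1\right)^2
\leq\frac\lambda2\left(\frac1m\int f^2\chi^4-m\right)
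\leq\frac\lambda2(1-m)=\frac I2 .
\]
The sum of the two is non-negative. Since $\Omega<\lambda$ by
(\ref{lambda}), we have $\Omega m\geq\Omega-I$, and we conclude that
\begin{equation}\label{omi}
\Omega\leq2(n+2)I .
\end{equation}

It remains to bound $I$. Let $M=\lambda/(2a)$, and let $B$ be the centered
disc of area $1/M$, whose radius is given by $R^2=2a/(\pi\lambda)$. Since
$0\leq f^2\leq M$ and $h$ is decreasing, $(f^2-M1_B)(h-h(R))\leq0$
everywhere. Integrating this, and using $\int f^2=1=M|B|$, yields
\[
I\leq M\int_Bh=\pi M\ln(1+\lambda R^2)
=\frac{\pi\lambda}{2a}\ln\left(1+\frac{2a}\pi\right).
\]
Together with (\ref{omi}) this is (\ref{cost}).
\end{proof}

The last step is the bathtub principle \cite[Thm.~1.14]{LL01}. Splitting
off a solution as a factor of the trial function is a standard device in
Ginzburg-Landau theory \cite{LM99}, and a cut-off vortex was used in
\cite[Prop.~2.2]{CRY07} to bound the critical frequencies in a flat trap.

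\section{Breaking of the rotational symmetry}\label{sectsymm}

The two propositions are incompatible at strong coupling.

\begin{thm}[Symmetry breaking]\label{main}
Let $V$ satisfy (\ref{lower}) and (\ref{upper}), and let
$0<\Omega<\Omega_c$. Then there exists $a_\Omega<\infty$ such that, for
every $a\geq a_\Omega$, none of the minimizers of (\ref{gp}) is an
eigenfunction of $L$.
\end{thm}

\begin{proof}
If some minimizer is an eigenfunction of $L$, there is one of the form
(\ref{vortex}). By Proposition \ref{fill} and (\ref{defk}) it has $n\leq N$
and $\lambda\leq2\Engp(a)+N\Omega$. Proposition \ref{add} then gives
\begin{equation}\label{final}
\Omega\leq\pi(N+2)\,\frac{2\Engp(a)+N\Omega}a\,
\ln\left(1+\frac{2a}\pi\right).
\end{equation}
It thus suffices to show that $\Engp(a)=o(a/\ln a)$ as $a\to\infty$. Fix a
smooth, radial and normalized function $\eta$ supported in the unit disc.
The trial function $\ell^{-1}\eta(\x/\ell)$ shows that
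\[
\Engp(a)\leq C\,\frac{1+a}{\ell^2}+D_\delta\,e^{\delta\ell^2},
\]
where $C$ depends only on $\eta$. For $\ell^2=(\ln a)/(2\delta)$ the last
term equals $D_\delta\sqrt a$, and hence
$\limsup_{a\to\infty}\Engp(a)(\ln a)/a\leq2C\delta$. Since $\delta>0$ is
arbitrary, the right side of (\ref{final}) tends to zero, and (\ref{final})
fails for all large $a$.
\end{proof}

This completes the proof; the rest of the paper consists of supplements.
As shown in \cite[Cor.~1]{S02}, the theorem implies that the density is not
symmetric either. We recall Seiringer's argument for completeness.

\begin{cor}[Non-radial density]
If $a\geq a_\Omega$, no minimizer $\phi$ has a radial modulus.
\end{cor}

\begin{proof}
If $|\phi|$ is radial, $K$ commutes with rotations, so every angular
Fourier component of $\phi$ lies in the kernel of $K$. This kernel is
finite-dimensional, because $\Q$ is compactly embedded in $L^2(\R^2)$. Thus
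$\phi=\sum_{j=p}^qf_j(r)e^{ij\varphi}$ with $f_p,f_q\not\equiv0$, and $p<q$
by Theorem \ref{main}. The coefficient of $e^{i(q-p)\varphi}$ in $|\phi|^2$
is $f_q\overline{f_p}$, which must then vanish identically. This is
impossible, since $f_p$ and $f_q$ are non-trivial solutions of linear
second order equations on $(0,\infty)$, and so have only isolated zeros.
\end{proof}

\begin{rem}[Instability of vortices]
Let $f(r)e^{in\varphi}\in\Q$ be any normalized solution of the GP equation
with $f$ real and $n\geq 2$. The bound (\ref{lambda}) still holds, and the
proof of Lemma \ref{barrier} applies to both $f$ and $-f$. The expression
estimated in (\ref{second}) is the second variation of the energy in the
direction $w$. Hence every such solution with $n>N$ is energetically
unstable, whatever the value of $a$. This recovers \cite[Thm.~1]{S02}, with
an explicit threshold.
\end{rem}

\section{The harmonic trap}\label{sectharm}

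For $V(r)=r^2$ and $0<\Omega<2$, condition (\ref{norm}) holds with
$\omega=2$. Our arguments use no other restriction on $\omega>\Omega$, so
this value is allowed. Since $\int r^2w_b^2=1/b$, we find $v=1/2$ and
\begin{equation}
N=\frac9{2(2-\Omega)} .
\end{equation}
The corresponding threshold in \cite[Sect.~7]{S02} is $38/(2-\Omega)$ for
$\Omega>1$. (For $\Omega\leq1$ all $n\geq2$ are excluded there, by a
different trial function that exploits the special form of $V$.) Moreover,
minimizing $\E[w_b]=b+1/b+ab/(2\pi)$ over $b$ gives
$\Engp(a)\leq2\sqrt{1+a/(2\pi)}$. By (\ref{final}), the symmetry is
therefore broken whenever
\begin{equation}
\Omega>\frac{\pi(N+2)}a\left(4\sqrt{1+\frac a{2\pi}}+N\Omega\right)
\ln\left(1+\frac{2a}\pi\right).
\end{equation}

\end{document}
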